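\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[On the Mehta--Ramanathan Theorem for movable classes]{On the Mehta--Ramanathan Theorem for movable curve classes}
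\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Mehta--Ramanathan restriction theorem for stable sheaves to every rational class $\alpha$ in the interior of the movable cone of curves of a complex projective manifold. There is a sequence of covering families of curves, with classes exactly proportional to $\alpha$, on which any $\alpha$-stable torsion-free sheaf is eventually stable. The curves come from \emph{Exact} Fujita Approximations: $\alpha$ is the push-forward of a single complete intersection class on a birational model, which can be chosen so that the degrees of all rational maps are almost preserved. For a big line bundle $L$ we prove the restriction theorem on the moving curves cut out by $|mL|$. We also show that the moving self-intersection number of $|mL|$ is $m^n\Vol(L)+O(m^{n-2})$, and that this error term is optimal.
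\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to a restriction theorem for slope stability with respect to movable curve classes.

Let $X$ be a complex projective manifold of dimension $n\geq 2$. A \emph{model} of $X$ is a birational morphism $p:Y\to X$ from a projective manifold. For a torsion-free sheaf $E$ on $X$ and a smooth curve $C\subset Y$, let $E_C$ be the pull-back of $E$ to $C$ modulo torsion. We write $d_s(E,\alpha)$ for the supremum of $c_1(F)\cdot\alpha$ over the subsheaves $F\subset E$ of rank $s$, and $d_s(E_C)$ for the maximal degree of a subsheaf of $E_C$ of rank $s$.

\begin{mainthm}[Mehta--Ramanathan Theorem for movable classes]\label{thmA}
Let $\alpha$ be a rational class in the interior of the movable cone of curves of $X$. Then there are models $p_k:Y_k\to X$ and, on each $Y_k$, $n-1$ very ample linear systems whose general complete intersection curve $C_k$ satisfies
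$$
(p_k)_*C_k\equiv\lambda_k\alpha,\qquad \lambda_k>0,
$$
and such that the following hold for every torsion-free sheaf $E$ on $X$:
\begin{itemize}
\item[i)] if $E$ is $\alpha$-stable, then $E_{C_k}$ is stable for all $k\gg0$;
\item[ii)] $E$ is $\alpha$-semistable if and only if $\mu_{\max}(E_{C_k})-\mu(E_{C_k})=o(\lambda_k)$;
\item[iii)] $d_s(E_{C_k})/\lambda_k\longrightarrow d_s(E,\alpha)$ as $k\to+\infty$, for $1\leq s\leq\rk E$.
\end{itemize}
\end{mainthm}

The linear systems depend only on $\alpha$, while the meaning of ``general'' depends on $E$. By $(iii)$, the rescaled Harder--Narasimhan polygons of the bundles $E_{C_k}$ converge to that of $E$.

For $\alpha=H^{n-1}$ with $H$ ample, the restriction theorem is due to Mehta and Ramanathan \cite{MR82,MR84}. Effective versions were found by Flenner, Bogomolov and Langer \cite{Fle84,Bog94,Lan04}, and Langer's version covers products of nef divisors. When $n\geq3$, such products may fill only part of the movable cone. Stability with respect to arbitrary movable classes was developed in \cite{CP11,GKP16} and is a basic tool in birational geometry (see for instance \cite{CP19}). To our knowledge, no restriction theorem was available in that generality.

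The naive generalization is known to fail: a stable bundle can be unstable on the general member of a covering family of curves \cite[\S7]{BDPP13}. Passing to high degree on a model does not repair this. For example, the stable bundle $T_{\P^2}(-1)$ has a section with one simple zero. Let $p$ be the blow-up of that point, let $F$ be the exceptional curve, let $\ell$ be a line, and take a rational $t\in(1/2,1)$. Then $H=p^*\ell-tF$ is ample and $p_*H=\ell$. Yet $\cO(F)$ destabilizes the bundle on every smooth curve with class proportional to $H$. The models in Theorem \ref{thmA} must therefore be chosen with care.

\subsection*{Exact Fujita Approximations}
For a rational map $\Phi:X\dashrightarrow\P^N$ and a model $Y$, let $D_Y(\Phi)$ be the class of the linear system without fixed part that defines $\Phi$ on $Y$. The next result produces the models of Theorem \ref{thmA}.

\begin{mainthm}[On the existence of Exact Fujita Approximations]\label{thmB}
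Let $\alpha$ be a class in the interior of the movable cone of curves of $X$, and let $\eps>0$. Then there are a model $p:Y\to X$ and a real ample class $H$ on $Y$ such that
\begin{itemize}
\item[i)] $p_*(H^{n-1})=\alpha$;
\item[ii)] $D_Y(\Phi)\cdot H^{n-1}\geq(1-\eps)\,D_X(\Phi)\cdot\alpha$ for every rational map $\Phi$ from $X$ to a projective space.
\end{itemize}
If $\alpha$ is rational, the same holds with $H^{n-1}$ replaced by a product $H_1^{n-2}\cdot H_2$ of rational ample classes.
\end{mainthm}

By \cite{BDPP13}, the movable cone is the closed convex cone generated by the classes $p_*(H^{n-1})$. The work of Lehmann and Xiao \cite{LX19} shows that these classes are dense in it. Condition $(i)$ says that they fill its whole interior. In particular, every rational interior class is proportional to the class of an irreducible curve moving in a covering family. Condition $(ii)$ excludes examples such as the one above.

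\subsection*{The case of big line bundles}
A big line bundle $L$ defines a movable class $\langle L^{n-1}\rangle$, which may be irrational and may lie on the boundary of the movable cone. It also comes with canonical curves. Let $M_m$ be the moving part of $|mL|$ on a model resolving its base ideal, and let $C_m$ be the intersection of $n-1$ general members of $|M_m|$.

\begin{mainthm}\label{thmC}
Let $L$ be a big line bundle and let $E$ be a torsion-free sheaf on $X$. Then, as $m\to+\infty$,
\begin{itemize}
\item[i)] $M_m^n=m^n\Vol(L)+O(m^{n-2})$;
\item[ii)] $d_s(E_{C_m})=m^{n-1}d_s\left(E,\langle L^{n-1}\rangle\right)+O(m^{n-2})$ for $1\leq s\leq \rk E$;
\item[iii)] if $E$ is $\langle L^{n-1}\rangle$-stable, then $E_{C_m}$ is stable for all $m\gg0$.
\end{itemize}
\end{mainthm}

Neither finite generation nor a Zariski decomposition is assumed. Part $(i)$ gives the optimal rate in Fujita's Approximation Theorem \cite{Fuj94}, for which the proof in \cite{DEL00} yields the error $O(m^{n-1})$. Both error terms are sharp in every dimension, and $(iii)$ is false with ``semistable'' in place of ``stable'' (Remark \ref{rmk:Sharp}).

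\subsection*{On the proofs of Theorems \ref{thmA}, \ref{thmB}, \ref{thmC}}
Through the Pl\"ucker embedding, a subsheaf of $E_C$ of large degree is a map of small degree from $C$ to a projective space, with graph in a fixed subvariety. We show that such a map extends to the model $Y$ with almost the same degree, and that the graph stays in the subvariety (Proposition \ref{prop:Extension}). The extension of pencils from a divisor by means of Bogomolov's inequality is a known method; see \cite{Laz97,Pao95,HLU20}. We use it in a form whose constants do not depend on $Y$.

The degree of the extended map on $Y$ must then be compared with its degree on $X$. This is possible, for all rational maps at once, when the polarization on $Y$ is a good Fujita Approximation of a big class (Lemma \ref{lem:Main}). The argument is close to those for the orthogonality estimate of \cite{BDPP13} and the Diskant inequality of \cite{BFJ09}.

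To prove Theorem \ref{thmB}, we start from the variational description of movable classes in \cite{LX19}. We construct Fujita Approximations that live on one model and depend continuously on the big class. Brouwer's Theorem then selects one whose push-forward is exactly $\alpha$.

For Theorem \ref{thmC}$(i)$, we bound the error of the $m$-th approximation by a fixed ideal cosupported in the augmented base locus, and then use orthogonality. Trusiani \cite{Tru26} uses this technique to control the relative canonical divisors of Fujita Approximations. Combined with Lemma \ref{lem:Main}, it shows that the relative loss of volume $\delta_m$ satisfies $\delta_m=O(\sqrt{\delta_m}/m)$.

\subsection*{Future developments}
For strictly semistable sheaves, Theorem \ref{thmA} gives only the asymptotic statement $(ii)$. We obtain semistable restrictions when there is a Jordan--H\"older filtration with locally free factors (Remark \ref{rmk:Semistable}), but we do not prove this in general. It would require curves that also avoid a prescribed subset of codimension two.

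Proposition \ref{prop:Extension} applies to rational sections of any projective morphism. It is therefore natural to look for versions of Theorem \ref{thmA} for principal bundles and for sheaves with additional structure.

\subsection*{Structure of the paper}
Section \ref{sec:2} recalls the results that we use. Section \ref{sec:3} contains the estimates on Fujita Approximations, including Theorem \ref{thmC}$(i)$. Theorem \ref{thmB} is proved in Section \ref{sec:4}, and the extension result in Section \ref{sec:5}. Section \ref{sec:6} completes the proofs of Theorems \ref{thmA} and \ref{thmC}.

\section{Preliminaries}\label{sec:2}

We denote by $N^1(X)$ and $N_1(X)$ the real spaces of numerical classes of divisors and of curves. We fix a basis $A_1,\dots,A_\rho$ of $N^1(X)$ made of ample classes, and set $\|\gamma\|:=\max_i|A_i\cdot\gamma|$ for $\gamma\in N_1(X)$. The \emph{movable cone} $\Mov(X)\subset N_1(X)$ is the dual of the cone of pseudoeffective (psef) divisor classes \cite{BDPP13}.

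\subsection{Volumes}\label{ssec:Volumes}
We use the following standard facts from \cite[\S2.2, \S11.4]{Laz04}.

The volume is continuous on $N^1(X)$ and positive exactly on the big cone, where $\Vol^{1/n}$ is concave. It does not decrease when a psef class is added, and $\Vol(H)=H^n$ if $H$ is nef. For a model $p:Y\to X$ we have $\Vol(p^*L)=\Vol(L)$. Since sections push forward, we also have $\Vol(D)\leq\Vol(p_*D)$ for $D\in N^1(Y)$.

For nef classes $H$ and $B$, Siu's inequality reads
\begin{equation}\label{eqn:Siu}
\Vol(H-B)\geq H^n-n\,H^{n-1}\cdot B.
\end{equation}

Fujita's Theorem states that for a rational big class $L$ there are models carrying ample classes $H$ with $p^*L-H$ effective and $H^n$ arbitrarily close to $\Vol(L)$. For a big line bundle it gives $\limsup_m M_m^n/m^n=\Vol(L)$.

\subsection{Positive intersection products}
\begin{thm}[{\cite{BFJ09}; see also \cite{ELMNP09}}]\label{thm:BFJ}
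The volume is of class $C^1$ on the big cone, and its differential at $L$ is $n\langle L^{n-1}\rangle$ for a class $\langle L^{n-1}\rangle\in\Mov(X)$. If $L$ is nef and big, then $\langle L^{n-1}\rangle=L^{n-1}$. If $L$ is a big line bundle and $D$ is a prime divisor contained in the augmented base locus $\mathbf{B}_+(L)$, then $\langle L^{n-1}\rangle\cdot D=0$.
\end{thm}

A concave function lies below its tangent planes. Hence, for $L$ big and any $D\in N^1(X)$,
\begin{equation}\label{eqn:Tangent}
\Vol(L+D)\leq\Vol(L)\,\max\left\{0,\,1+\frac{\langle L^{n-1}\rangle\cdot D}{\Vol(L)}\right\}^n.
\end{equation}

\subsection{Asymptotic multiplier ideals}\label{ssec:Multiplier}
Let $L$ be a big line bundle, let $\fb_m$ be the base ideal of $|mL|$, and set $\cJ_m:=\cJ(\|mL\|)$. The ideals $\cJ_m$ decrease with $m$, and
\begin{equation}\label{eqn:Subadditivity}
\fb_{km}\subset\cJ_{km}\subset\cJ_m^k
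\end{equation}
for all $k,m\geq1$. If $A$ is very ample, then $\cO_X(K_X+(n+1)A+mL)\otimes\cJ_m$ is globally generated for every $m\geq 1$. See \cite{DEL00} and \cite[\S11.1, \S11.2]{Laz04}.

\subsection{Rational maps}
A rational map $\Phi:Z\dashrightarrow\P^N$ from a projective manifold is defined outside a subset of codimension at least two. Thus $\Phi^*\cO(1)$ extends to an effective line bundle $D_Z(\Phi)$, and $\Phi$ can be restricted to any prime divisor. If $q:Z'\to Z$ is a model, then $q_*D_{Z'}(\Phi)=D_Z(\Phi)$. The class $D_{Z'}(\Phi)$ is nef when $\Phi\circ q$ is a morphism.

If $\Phi=[1:f_1:\dots:f_N]$, then $D_Z(\Phi)$ is the class of the smallest divisor dominating the polar divisors of all the $f_i$. This is also the polar divisor of a general linear combination of the $f_i$.

\subsection{Slope stability}
Let $\alpha\in\Mov(X)$ and set $\mu_\alpha(F):=c_1(F)\cdot\alpha/\rk F$. A torsion-free sheaf $E$ of rank $r$ is \emph{$\alpha$-semistable} if $\mu_\alpha(F)\leq\mu_\alpha(E)$ for every subsheaf $F$ with $0<\rk F<r$. It is \emph{$\alpha$-stable} if these inequalities are strict. Since $\alpha$ is non-negative on effective divisors, $d_s(E,\alpha)$ can be computed on saturated subsheaves, and $d_r(E,\alpha)=c_1(E)\cdot\alpha$.

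We need Bogomolov's inequality only in rank two.

\begin{thm}[{\cite[Thm. 3.2]{Lan04}}]\label{thm:Bogomolov}
Let $Z$ be a complex projective manifold of dimension $l\geq2$. Let $M$ be a nef divisor and let $\Omega$ be a product of $l-2$ nef divisors, with $M\cdot\Omega$ not numerically trivial. Then every $(M\cdot\Omega)$-semistable torsion-free sheaf $F$ of rank two satisfies
$$
\left(4c_2(F)-c_1(F)^2\right)\cdot\Omega\geq0.
$$
\end{thm}

In the same setting, the Hodge Index Theorem gives, for every divisor $B$,
\begin{equation}\label{eqn:Hodge}
(B^2\cdot\Omega)(M^2\cdot\Omega)\leq(B\cdot M\cdot\Omega)^2.
\end{equation}

\section{Fujita Approximations}\label{sec:3}

Throughout this section $L\in N^1(X)$ is a big class, $V:=\Vol(L)$ and $\alpha:=\langle L^{n-1}\rangle$.

\begin{defi}
Let $0<\delta\leq1$. A \emph{Fujita $\delta$-Approximation} of $L$ is a nef class $H$ on a model $p:Y\to X$ such that $p^*L-H$ is psef and $H^n\geq(1-\delta)V$.
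\end{defi}

This notion is preserved under pull-back to a higher model, and under simultaneous rescaling of $L$ and $H$.

\subsection{Degrees of rational maps}

\begin{lem}\label{lem:Main}
Let $H$ be a Fujita $\delta$-Approximation of $L$ on $p:Y\to X$. Then
\begin{itemize}
\item[i)] $B\cdot H^{n-1}\geq(1-2\sqrt\delta)\,p_*B\cdot\alpha$ for every nef class $B$ on $Y$;
\item[ii)] $D_Y(\Phi)\cdot H^{n-1}\geq(1-2\sqrt\delta)\,D_X(\Phi)\cdot\alpha$ for every rational map $\Phi:X\dashrightarrow\P^N$;
\item[iii)] $\|p_*(H^{n-1})-\alpha\|\leq2\sqrt\delta\,\|\alpha\|$.
\end{itemize}
\end{lem}

\begin{proof}
Set $b:=p_*B\cdot\alpha\geq0$. For $(i)$ we may assume $b>0$, and we define $t$ by $nt=\sqrt\delta\,V/b$. By \eqref{eqn:Siu} and \eqref{eqn:Tangent},
\begin{align*}
(1-\delta)V-nt\,B\cdot H^{n-1}&\leq\Vol(H-tB)\leq\Vol(L-t\,p_*B)\\
&\leq V\left(1-\frac{\sqrt\delta}{n}\right)^n\leq V\left(1-\sqrt\delta+\frac\delta2\right).
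\end{align*}
Hence $B\cdot H^{n-1}\geq(1-\frac32\sqrt\delta)\,b$, which proves $(i)$.

For $(ii)$, pull $H$ back to a model $Y'$ over $Y$ on which $\Phi$ is a morphism. Then apply $(i)$ to $B=D_{Y'}(\Phi)$ and use the projection formula.

For $(iii)$, let $A$ be ample on $X$. Take $a>A\cdot\alpha$ and define $t$ by $nt=\sqrt\delta\,V/a$. Then
\begin{align*}
(1-\delta)V+nt\,p^*A\cdot H^{n-1}&\leq(H+t\,p^*A)^n\leq\Vol(L+tA)\\
&\leq V\left(1+\frac{\sqrt\delta}{n}\right)^n\leq V(1+\sqrt\delta+\delta).
\end{align*}
Letting $a$ decrease to $A\cdot\alpha$, we get $p^*A\cdot H^{n-1}\leq(1+2\sqrt\delta)A\cdot\alpha$. The matching lower bound is $(i)$ for $B=p^*A$. Taking $A=A_1,\dots,A_\rho$ gives $(iii)$.
\end{proof}

\begin{lem}\label{lem:Finite}
For every $a>0$, only finitely many numerical classes $D_X(\Phi)$ satisfy $D_X(\Phi)\cdot\alpha\leq a$.
\end{lem}

\begin{proof}
Fix an ample class $A$ with $L-A$ psef. Let $p:Y\to X$ resolve $\Phi$, and set $t:=V/a$. By \eqref{eqn:Tangent},
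$$
nt\,A^{n-1}\cdot D_X(\Phi)\leq\left(p^*A+tD_Y(\Phi)\right)^n\leq\Vol\left(L+tD_X(\Phi)\right)\leq2^nV.
$$
So the integral psef classes $D_X(\Phi)$ have bounded degree with respect to $A$. They therefore lie in a compact subset of $N^1(X)$.
\end{proof}

\subsection{The optimal rate of approximation}

\begin{prop}\label{prop:Rate}
Let $L$ be a big line bundle. Then there is $\kappa>0$ such that $M_m/m$ is a Fujita $(\kappa/m^2)$-Approximation of $L$ for all $m\gg0$.
\end{prop}

\begin{proof}
Define $\delta_m\geq0$ by $M_m^n=(1-\delta_m)m^nV$. This number does not depend on the model. The inclusions $\fb_m\fb_{m'}\subset\fb_{m+m'}$ and the concavity of $\Vol^{1/n}$ show that $(M_m^n)^{1/n}$ is superadditive for large $m$. By Fujita's Theorem, $\delta_m\to0$. We may thus assume $0<\delta_m\leq1/2$.

\textbf{Step 1: Comparison with a fixed ideal.}
Choose $A$ very ample with $G_0:=K_X+(n+1)A$ ample. There is $m_0$ such that the base ideal $\fc$ of $G:=m_0L-G_0$ is cosupported in $\mathbf{B}_+(L)$. Indeed, for $a$ large and $b$ large and divisible, $|b(aL-G_0)|$ has base locus $\mathbf{B}_+(L)$ and $(b-1)G_0$ is very ample. So $m_0=ab$ works.

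For $m>m_0$, the global generation recalled in subsection \ref{ssec:Multiplier} gives
$$
\cJ_m\,\fc\subset\cJ_{m-m_0}\,\fc\subset\fb_m.
$$
By \eqref{eqn:Subadditivity}, it follows that $\fb_{km}\,\fc^k\subset\fb_m^k$ for every $k$.

Let $p:Y\to X$ resolve both $\fb_m$ and $\fc$, and write $\fc\cdot\cO_Y=\cO_Y(-W)$. The last inclusion embeds $H^0(X,kmL)$ into $H^0(Y,k(M_m+W))$. Setting $H:=M_m/m$ and applying \eqref{eqn:Tangent} on $Y$, we obtain
\begin{equation}\label{eqn:Rate1}
V\leq\Vol\left(H+\frac Wm\right)\leq H^n\left(1+\frac{W\cdot H^{n-1}}{mH^n}\right)^n.
\end{equation}

\textbf{Step 2: Orthogonality.}
The class $B:=p^*G-W$ is nef. The divisor $p_*W$ is supported in $\mathbf{B}_+(L)$, so $p_*B\cdot\alpha=G\cdot\alpha$ by Theorem \ref{thm:BFJ}. Parts $(i)$ and $(iii)$ of Lemma \ref{lem:Main} then give
$$
W\cdot H^{n-1}=G\cdot p_*(H^{n-1})-B\cdot H^{n-1}\leq\kappa'\sqrt{\delta_m},
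$$
with $\kappa'$ independent of $m$. Substituting in \eqref{eqn:Rate1},
$$
1+\frac{\delta_m}{n}\leq(1-\delta_m)^{-1/n}\leq1+\frac{2\kappa'\sqrt{\delta_m}}{mV}.
$$
Therefore $\delta_m\leq(2n\kappa'/V)^2m^{-2}$.
\end{proof}

\section{Existence of Exact Fujita Approximations}\label{sec:4}

We first make Fujita Approximations depend continuously on the big class.

\begin{lem}\label{lem:Continuous}
Let $K$ be a compact subset of the big cone of $X$, and let $0<\delta<1$. Then there are a model $p:Y\to X$ and a continuous map $L\mapsto H(L)$ from $K$ to the ample cone of $Y$ such that $H(L)$ is a Fujita $\delta$-Approximation of $L$ for all $L\in K$.
\end{lem}

\begin{proof}
Given $L\in K$, apply Fujita's Theorem to a nearby rational class $L'$ with $L-L'$ ample. This gives a nef class $H$ on a model such that
\begin{equation}\label{eqn:Open}
p^*L-H\ \text{ is big},\qquad H^n>(1-\delta)\Vol(L).
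\end{equation}
For fixed $H$, these conditions are open in $L$. So there are a finite continuous partition of unity $\{\chi_j\}$ on $K$ and nef classes $H_j$ such that $(L,H_j)$ satisfies \eqref{eqn:Open} for every $L$ in the support of $\chi_j$.

Pull all the $H_j$ back to a common model $p:Y\to X$. The supports are compact, so we may add a small ample class to each $H_j$ without losing \eqref{eqn:Open}. Then $H(L):=\sum_j\chi_j(L)H_j$ is ample, and
$$
p^*L-H(L)=\sum_j\chi_j(L)(p^*L-H_j)
$$
is big. The concavity of $\Vol^{1/n}$ gives $H(L)^n\geq(1-\delta)\Vol(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume $\eps<1$.

\textbf{Step 1: A concave functional.}
Following \cite{LX19}, consider on the big cone the concave $C^1$ function
$$
f(L):=\frac1n\log\Vol(L)-L\cdot\alpha.
$$
Its differential is
$$
g(L):=\frac{\langle L^{n-1}\rangle}{\Vol(L)}-\alpha\in N_1(X).
$$
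Since $\alpha$ is interior, $L\cdot\alpha$ dominates a norm of $L$ on the psef cone. Hence $f$ tends to $-\infty$ both at infinity and at the boundary of the big cone, and it attains its maximum at some $L_0$. Rescaling $L_0$ in the equation $g(L_0)=0$, we recover the fact from \cite{LX19} that
\begin{equation}\label{eqn:Positive_Product}
\alpha=\langle L^{n-1}\rangle\quad\text{for some big class }L.
\end{equation}

The set $K:=\{f\geq f(L_0)-1\}$ is compact and convex, and contains $L_0$ in its interior. By concavity,
\begin{equation}\label{eqn:Inward}
(L_0-L)\cdot g(L)\geq f(L_0)-f(L)=1\qquad\text{for all }L\in\partial K.
\end{equation}

\textbf{Step 2: The fixed point argument.}
Apply Lemma \ref{lem:Continuous} to $K$ and a small $\delta$, and set
$$
g_\delta(L):=\frac{p_*\left(H(L)^{n-1}\right)}{\Vol(L)}-\alpha.
$$
This map is continuous on $K$. By Lemma \ref{lem:Main}$(iii)$, we have $\|g_\delta-g\|\leq\kappa\sqrt\delta$ on $K$, where $\kappa$ depends neither on $\delta$ nor on the model. For $\delta$ small, \eqref{eqn:Inward} thus gives $(L_0-L)\cdot g_\delta(L)>0$ on $\partial K$.

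Identify $N_1(X)$ with $N^1(X)$ through a scalar product, and let $\Pi$ be the nearest point projection onto $K$. By Brouwer's Theorem, the map $L\mapsto\Pi(L+g_\delta(L))$ has a fixed point $L_*\in K$. This means that
$$
(L-L_*)\cdot g_\delta(L_*)\leq0\qquad\text{for all }L\in K.
$$
Taking $L=L_0$ shows that $L_*\notin\partial K$. Hence $g_\delta(L_*)=0$.

Multiply $L_*$ and $H(L_*)$ by $\Vol(L_*)^{-1/(n-1)}$. We obtain a big class $L_\delta$ and an ample Fujita $\delta$-Approximation $H$ of $L_\delta$ with $p_*(H^{n-1})=\alpha$. This proves $(i)$.

\textbf{Step 3: The degrees of rational maps.}
Set $\alpha_\delta:=\langle L_\delta^{n-1}\rangle$. Lemma \ref{lem:Main}$(iii)$ gives $\|\alpha-\alpha_\delta\|\leq2\sqrt\delta\,\|\alpha_\delta\|$, so $\alpha_\delta\to\alpha$ as $\delta\to0$. Since $\alpha$ is interior, $\alpha_\delta-(1-\eps/2)\alpha$ is movable for $\delta$ small. If moreover $2\sqrt\delta\leq\eps/2$, then Lemma \ref{lem:Main}$(ii)$ yields
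$$
D_Y(\Phi)\cdot H^{n-1}\geq(1-\eps/2)\,D_X(\Phi)\cdot\alpha_\delta\geq(1-\eps)\,D_X(\Phi)\cdot\alpha
$$
for every $\Phi$. This proves $(ii)$.

\textbf{Step 4: Rational classes.}
Assume that $\alpha$ is rational, and let $H$ satisfy $(i)$ and $(ii)$ with $\eps/2$ in place of $\eps$. We use the Lefschetz isomorphism, as Greb and Toma do in \cite{GT17}. For a real ample class $H'$ on $Y$, consider the linear map
$$
T_{H'}:N^1(Y)\longrightarrow N_1(X),\qquad D\longmapsto p_*\left((H')^{n-2}\cdot D\right).
$$
It is surjective, because the form $(D,D')\mapsto(H')^{n-2}\cdot D\cdot D'$ is non-degenerate and $p_*$ is surjective. Also $T_H(H)=\alpha$.

For $H_1$ rational and ample, $T_{H_1}^{-1}(\alpha)$ is a rational affine subspace. Its distance from $H$ tends to zero as $H_1\to H$, since $T_H$ is surjective. So there are rational classes $H_1,H_2$ arbitrarily close to $H$ with $p_*(H_1^{n-2}\cdot H_2)=\alpha$.

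Given $\eta\in(0,1)$, we can choose them so that both classes $H_i-(1-\eta)H$ are ample. Then every effective class $D$ on $Y$ satisfies
$$
D\cdot H_1^{n-2}\cdot H_2\geq(1-\eta)^{n-1}D\cdot H^{n-1}.
$$
For $\eta$ small, this gives $(ii)$ for $H_1^{n-2}\cdot H_2$.
\end{proof}

\section{Extension of maps from complete intersection curves}\label{sec:5}

We first extend maps from a divisor.

\begin{lem}\label{lem:One_Step}
Let $Z$ be a projective manifold of dimension $l\geq2$. Let $S\subset Z$ be a smooth connected divisor with nef class $M$, and let $\Omega$ be a product of $l-2$ nef divisors with $w:=M^2\cdot\Omega>0$. Let $\varphi:S\dashrightarrow\P^N$ be a rational map with
$$
d:=D_S(\varphi)\cdot\Omega|_S\leq w/8.
$$
Then $\varphi$ is the restriction of a rational map $\Phi:Z\dashrightarrow\P^N$ such that
$$
D_Z(\Phi)\cdot M\cdot\Omega\leq d+\frac{4d^2}{w}.
$$
\end{lem}

\begin{proof}
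We measure the degrees of divisors by $M\cdot\Omega$ on $Z$ and by $\Omega|_S$ on $S$. Effective divisors have non-negative degree, and $S$ has degree $w$. The degree of a rational function is the degree of its polar divisor.

\textbf{Step 1: Rational functions.}
Let $f$ be a rational function on $S$ of degree $d_0\leq d$. We claim that it extends to a rational function on $Z$ which is regular at the generic point of $S$ and has degree at most $d+4d^2/w$. We may assume that $f$ is not constant.

Write $f=s_1/s_0$, where $s_0,s_1$ are sections of a line bundle $Q$ on $S$ with no common divisorial zero. Let $i:S\to Z$ be the inclusion, and let $F$ be the kernel of
$$
(s_0,s_1):\cO_Z^{\oplus2}\longrightarrow i_*Q.
$$
This map is surjective outside a subset of codimension at least three in $Z$. Hence $c_1(F)=-M$ and $c_2(F)\cdot\Omega=d_0$. Since $4d_0<w$, Theorem \ref{thm:Bogomolov} shows that $F$ is not $(M\cdot\Omega)$-semistable. So there is an exact sequence
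$$
0\longrightarrow\cI_1\otimes\cO_Z(-B)\longrightarrow F\longrightarrow\cI_2\otimes\cO_Z(B-M)\longrightarrow0,
$$
where the ideals $\cI_1,\cI_2$ are cosupported in codimension at least two and $b:=B\cdot M\cdot\Omega<w/2$.

The induced map to $\cO_Z^{\oplus2}$ is given by sections $t_0,t_1\in H^0(Z,B)$, not both zero, with $t_0s_0+t_1s_1=0$ on $S$. In particular $b\geq0$. The ideals $\cI_1,\cI_2$ contribute effective cycles to $c_2(F)$. By \eqref{eqn:Hodge},
$$
d_0\geq B\cdot(M-B)\cdot\Omega\geq b-\frac{b^2}{w}\geq\frac b2.
$$
Thus $b\leq2d$, and then $b\leq d+4d^2/w$.

As $b<w$, no non-zero section of $B$ vanishes along $S$. The relation $t_0s_0+t_1s_1=0$ then shows that neither $t_0$ nor $t_1$ vanishes identically on $S$. So $-t_0/t_1$ restricts to $f$, and it has degree at most $b$. This proves the claim.

\textbf{Step 2: Linearity of the extension.}
After permuting coordinates, write $\varphi=[1:f_1:\dots:f_N]$. For $c\in\C^N$, the function $\sum_jc_jf_j$ has degree at most $d$. Let $g_c$ be an extension given by Step 1. Its degree is at most $d+4d^2/w\leq3d/2$.

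For $c,c'\in\C^N$ and $z\in\C$, the function $g_{c+zc'}-g_c-zg_{c'}$ vanishes along $S$ and has degree at most $9d/2<w$. It is therefore zero, so $c\mapsto g_c$ is linear.

Let $g_1,\dots,g_N$ be the extensions of $f_1,\dots,f_N$, and set $\Phi:=[1:g_1:\dots:g_N]$. This map restricts to $\varphi$. The class $D_Z(\Phi)$ is that of the polar divisor of $g_c$ for general $c$, which gives the required bound.
\end{proof}

Now let $Y$ be a projective manifold of dimension $n$, and let $P_1,\dots,P_{n-1}$ be big and globally generated line bundles on $Y$. Intersecting general members of these linear systems one at a time gives a flag
\begin{equation}\label{eqn:Flag}
Y=Z_0\supset Z_1\supset\dots\supset Z_{n-1}=C.
\end{equation}
By Bertini's Theorem, each $Z_j$ is a smooth connected divisor in $Z_{j-1}$, of class $P_j|_{Z_{j-1}}$. The general curve $C$ meets any given dense open subset of $Y$, and avoids any given closed subset of codimension at least two.

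\begin{prop}\label{prop:Extension}
Set $v:=\min_jP_j\cdot C>0$. Let $\cG\subset Y\times\P^N$ be the common zero set of some sections of $R\boxtimes\cO(e)$, where $R$ is a line bundle on $Y$ and $e\geq1$. Let $\varphi:C\to\P^N$ be a morphism with graph in $\cG$, and set $d:=\deg\varphi^*\cO(1)$. Assume that
\begin{equation}\label{eqn:Small}
16nd\leq v,\qquad R\cdot C+2ed<v.
\end{equation}
Then there is a rational map $\Phi:Y\dashrightarrow\P^N$ with graph in $\cG$ such that
$$
D_Y(\Phi)\cdot C\leq d+\frac{16nd^2}{v}.
$$
\end{prop}

\begin{proof}
Starting from $\Phi_{n-1}:=\varphi$, we construct by descending induction rational maps $\Phi_j:Z_j\dashrightarrow\P^N$ with graph in $\cG$ and with
$$
a_j:=D_{Z_j}(\Phi_j)\cdot C\leq d+\frac{16(n-1-j)d^2}{v}.
$$
By \eqref{eqn:Small}, this bound implies $a_j\leq2d\leq v/8$.

Suppose that $\Phi_j$ is given, with $j\geq1$. Apply Lemma \ref{lem:One_Step} to $Z=Z_{j-1}$, $S=Z_j$ and $\Omega=(P_{j+1}\cdots P_{n-1})|_Z$. Here $w=P_j\cdot C\geq v$. We get an extension $\Phi_{j-1}$ with $a_{j-1}\leq a_j+16d^2/v$.

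Let $\sigma$ be one of the sections defining $\cG$. Its pull-back by $(\mathrm{id},\Phi_{j-1})$ extends to a section of $R+eD_{Z_{j-1}}(\Phi_{j-1})$ on $Z_{j-1}$, and this section vanishes along $Z_j$. If it were non-zero, intersecting its divisor with $C$ would give
$$
R\cdot C+2ed\geq R\cdot C+ea_{j-1}\geq P_j\cdot C\geq v,
$$
against \eqref{eqn:Small}. So the graph of $\Phi_{j-1}$ lies in $\cG$. We conclude by taking $\Phi:=\Phi_0$.
\end{proof}

\section{The restriction theorems}\label{sec:6}

The curves of Theorems \ref{thmA} and \ref{thmC} share three properties, which we isolate.

\begin{defi}\label{defi:Adapted}
Let $p:Y\to X$ be a model, let $P_1,\dots,P_{n-1}$ be big and globally generated line bundles on $Y$, and let $C$ be as in \eqref{eqn:Flag}. These data are \emph{$\eps$-adapted to $\alpha$ with scale $\lambda>0$} if
\begin{itemize}
\item[a)] $\|\lambda^{-1}p_*C-\alpha\|\leq\eps$;
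\item[b)] $D_Y(\Phi)\cdot C\geq(1-\eps)\lambda\,D_X(\Phi)\cdot\alpha$ for every rational map $\Phi$ from $X$ to a projective space;
\item[c)] $P_j\cdot C\geq\lambda/\eps$ for every $j$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:Restriction}
Let $\alpha=\langle L^{n-1}\rangle$ for a big class $L\in N^1(X)$. Let $E$ be a torsion-free sheaf of rank $r$, and let $1\leq s\leq r$. Then the supremum $d_s(E,\alpha)$ is attained. Moreover, there are $\kappa,\eps_0>0$, depending only on $X$, $\alpha$ and $E$, such that
$$
\left|\frac{d_s(E_C)}{\lambda}-d_s(E,\alpha)\right|\leq\kappa\eps
$$
for all $\eps$-adapted data with $\eps\leq\eps_0$ and for general $C$.
\end{prop}

\begin{proof}
Write $d_s:=d_s(E,\alpha)$ and $\nu:=p|_C$, and assume $\eps\leq1/2$. The constants $\kappa_i$ below depend only on $X$, $\alpha$ and $E$.

\textbf{Step 1: Subsheaves as rational maps.}
Let $U\subset X$ be the locus where $E$ is locally free. Its complement has codimension at least two. Choose a line bundle $A$ such that $(\bigwedge^sE)^\vee\otimes A$ is globally generated. Generating sections give a homomorphism
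$$
\iota:{\textstyle\bigwedge^s}E\longrightarrow A^{\oplus(N+1)},
$$
which is the inclusion of a subbundle over $U$. It embeds the Grassmann bundle of $s$-planes in $E|_U$ as a closed subvariety of $U\times\P^N$. Let $\cG\subset X\times\P^N$ be its closure. Fix $R$ and $e$ such that $\cG$ is cut out by sections of $R\boxtimes\cO(e)$.

Saturated subsheaves $F\subset E$ of rank $s$ correspond bijectively to rational maps $\Phi_F:X\dashrightarrow\P^N$ with graph in $\cG$. Such an $F$ is a subbundle outside a subset of codimension at least two. Hence
\begin{equation}\label{eqn:Plucker}
c_1(F)=A-D_X(\Phi_F).
\end{equation}
By Lemma \ref{lem:Finite}, the supremum $d_s$ is attained by some saturated subsheaf $F_0$.

\textbf{Step 2: The lower bound.}
The image of $\bigwedge^sF_0\to\det F_0$ is $\fa\otimes\det F_0$, for an ideal $\fa$ cosupported in codimension at least two. For general $C$, the bundle $(F_0)_C$ is a subsheaf of $E_C$ of rank $s$. Its determinant is $(\fa\cdot\cO_C)\otimes\nu^*\det F_0$. If $\ell$ denotes the colength of $\fa\cdot\cO_C$, then
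\begin{equation}\label{eqn:Lower}
d_s(E_C)\geq c_1(F_0)\cdot p_*C-\ell.
\end{equation}

Fix a line bundle $A'$ with $\fa\otimes A'$ globally generated. Its sections define a rational map $\Psi$ with $D_X(\Psi)=A'$. A general $C$ avoids the indeterminacy locus of $\Psi\circ p$. Computing the degree of $\Psi\circ\nu$ in two ways, we find
$$
A'\cdot p_*C-\ell=D_Y(\Psi)\cdot C\geq(1-\eps)\lambda\,A'\cdot\alpha,
$$
where the inequality is condition $(b)$. By condition $(a)$, it follows that $\ell\leq\kappa_1\eps\lambda$. Then \eqref{eqn:Lower} and $(a)$ give $d_s(E_C)\geq\lambda(d_s-\kappa_2\eps)$.

\textbf{Step 3: The upper bound.}
Let $G\subset E_C$ be a subsheaf of rank $s$ and maximal degree. We may assume $\deg G\geq\lambda d_s$.

Since $\nu(C)$ meets $U$, the map $\iota$ induces a non-zero homomorphism $\det G\to\nu^*A^{\oplus(N+1)}$. This defines a morphism $\varphi:C\to\P^N$ with graph in $(p\times\mathrm{id})^{-1}(\cG)$. Its degree $d$ satisfies
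\begin{equation}\label{eqn:Degree}
d\leq A\cdot p_*C-\deg G\leq\kappa_3\lambda.
\end{equation}

Condition $(c)$ gives $v\geq\lambda/\eps$, and condition $(a)$ gives $p^*R\cdot C\leq\kappa_4\lambda$. So \eqref{eqn:Small} holds as soon as $\eps\leq\eps_0$, for some $\eps_0$ independent of the data. Proposition \ref{prop:Extension} then provides a rational map $\Phi$ which, viewed on $X$, has graph in $\cG$, and which satisfies
$$
D_Y(\Phi)\cdot C\leq d+16n\kappa_3^2\,\eps\lambda.
$$

By Step 1, $\Phi=\Phi_F$ for a subsheaf $F\subset E$ of rank $s$. So \eqref{eqn:Plucker} gives $D_X(\Phi)\cdot\alpha\geq A\cdot\alpha-d_s$. Condition $(b)$ now yields
$$
d\geq(1-\eps)\lambda\,(A\cdot\alpha-d_s)-16n\kappa_3^2\,\eps\lambda.
$$
Combining this with the first inequality in \eqref{eqn:Degree} and with $(a)$, we obtain $\deg G\leq\lambda(d_s+\kappa_5\eps)$.
\end{proof}

Since the suprema are attained, a sheaf $E$ of rank $r$ is $\alpha$-stable exactly when
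\begin{equation}\label{eqn:Stable}
\frac{d_s(E,\alpha)}{s}<\frac{d_r(E,\alpha)}{r}\qquad\text{for all }1\leq s<r.
\end{equation}
It is $\alpha$-semistable exactly when the corresponding weak inequalities hold. The same criteria apply to $E_C$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply the rational case of Theorem \ref{thmB} with $\eps=1/k$. We get a model $p_k:Y_k\to X$ and rational ample classes $H_1,H_2$ on it. For $a$ large and divisible, choose very ample line bundles
$$
P_1,\dots,P_{n-2}\equiv aH_1,\qquad P_{n-1}\equiv aH_2,
$$
and set $\lambda_k:=a^{n-1}$. Then $(p_k)_*C_k\equiv\lambda_k\alpha$, and conditions $(a)$ and $(b)$ of Definition \ref{defi:Adapted} hold. The numbers $P_j\cdot C_k$ grow like $a^n$, so $(c)$ holds for $a$ large. These data are therefore $(1/k)$-adapted to $\alpha$, and they do not depend on $E$.

By \eqref{eqn:Positive_Product}, Proposition \ref{prop:Restriction} applies, and it gives $(iii)$. If $E$ is $\alpha$-stable, the finitely many strict inequalities \eqref{eqn:Stable} pass to $E_{C_k}$ for $k\gg0$. This proves $(i)$. Finally,
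$$
\frac{\mu_{\max}(E_{C_k})-\mu(E_{C_k})}{\lambda_k}\longrightarrow\max_{1\leq s\leq r}\frac{d_s(E,\alpha)}{s}-\frac{d_r(E,\alpha)}{r}.
$$
The limit vanishes exactly when $E$ is $\alpha$-semistable, which proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part $(i)$ is Proposition \ref{prop:Rate}.

Take $P_1=\dots=P_{n-1}=M_m$ and $\lambda=m^{n-1}$. By Proposition \ref{prop:Rate} and Lemma \ref{lem:Main}, conditions $(a)$ and $(b)$ hold for $\alpha=\langle L^{n-1}\rangle$ with $\eps=O(1/m)$. So does $(c)$, because $P_j\cdot C_m=M_m^n\geq m^n\Vol(L)/2$ for $m$ large. Proposition \ref{prop:Restriction} now gives $(ii)$, and $(iii)$ follows from \eqref{eqn:Stable}.
\end{proof}

\begin{rmk}\label{rmk:Semistable}
In Theorem \ref{thmA}, suppose that $E$ has a filtration whose factors are locally free, $\alpha$-stable and of equal slope. Then $E_{C_k}$ is semistable for $k\gg0$. Indeed, the factors restrict to stable bundles by $(i)$. Their slopes remain equal because $(p_k)_*C_k$ is exactly proportional to $\alpha$.
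\end{rmk}

\begin{rmk}
Theorems \ref{thmA} and \ref{thmB} do not extend to the boundary of $\Mov(X)$. Mumford's ruled surface \cite[Ex. 1.5.2]{Laz04} carries an integral nef class $\xi$ with $\xi^2=0$ which is positive on every curve. No curve has class proportional to $\xi$.
\end{rmk}

\begin{rmk}\label{rmk:Sharp}
Let $X=\mathbb{F}_2\times\P^{n-2}$, where $\mathbb{F}_2$ is the Hirzebruch surface. Let $\Sigma$, $f$ and $h$ be the pull-backs of the $(-2)$-section, of a fibre and of a hyperplane, and set $L:=\Sigma+f+h$. Then
$$
M_m=\lfloor m/2\rfloor\Sigma+mf+mh,\qquad\langle L^{n-1}\rangle\cdot\Sigma=0.
$$
For $m$ odd we find
$$
m^n\Vol(L)-M_m^n=\frac12\binom n2m^{n-2},\qquad \Sigma\cdot C_m=(n-1)m^{n-2}.
$$
The bundle $E=\cO_X\oplus\cO_X(\Sigma)$ is $\langle L^{n-1}\rangle$-semistable, with $d_1(E,\langle L^{n-1}\rangle)=0$. For odd $m\geq 3$, however, $E_{C_m}$ is unstable and $d_1(E_{C_m})=(n-1)m^{n-2}$. So neither error term in Theorem \ref{thmC} can be improved.
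\end{rmk}

\end{document}
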